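\documentclass[12pt]{article}
\usepackage{times,bm,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{assumpt}{Assumption}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\vc}{\bm}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\sfBI}{\mathsf{BI}}
\newcommand{\sfBM}{\mathsf{BM}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}

\title{A Short Proof of the Error Bounds for Augmented Truncations of
Discrete-Time Block-Monotone Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of Masuyama's total variation bounds
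for the truncation of a block-monotone Markov chain with geometric
drift. We observe that the positive part of the error in the
stationary distribution vanishes on level zero. It therefore satisfies
a linear inequality whose matrix contracts the drift function, and
iterating this inequality gives the bounds, with smaller constants.
The proof uses no coupling, martingale, convergence rate or Poisson
equation. We also treat, again by matrix inequalities, Markov chains
that are only dominated by a block-monotone one.
\end{abstract}

\section{Introduction}\label{sec-intro}

Queues in a Markovian environment lead to Markov chains whose states
consist of an unbounded {\it level} and a {\it phase} from a finite
set. The stationary distribution of such a chain is usually computed
after cutting off the levels at some height, and one then needs to
know how much the cut has changed the answer.

Tweedie~\cite{Twee98} answers this question for monotone chains with
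geometric drift, and Liu~\cite{Liu10} for monotone and polynomially
ergodic ones. Li and Zhao~\cite{Li00} introduce block monotonicity,
which accommodates phases, and prove that truncations converge under
this condition. Masuyama~\cite{Masu15} carries Tweedie's bounds over to
block-monotone chains, and later treats subgeometric
drift~\cite{Masu16} and continuous time~\cite{Masu17a}. Bounds of other
forms are obtained by perturbation methods
\cite{Herv14,LiuLi18,Masu17b}, by regeneration \cite{Glyn25} and, for
single-birth chains, by Stein's method \cite{Daly22}.

Our subject is the main theorem of \cite{Masu15}, which we now
describe. Let $\bbZ_+=\{0,1,\dots\}$, $\bbN=\{1,2,\dots\}$,
$\bbD=\{1,\dots,d\}$ and $\bbF=\bbZ_+\times\bbD$. The set
$\{k\}\times\bbD$ is called level $k$. For a stochastic matrix
$\vc{P}=(p(k,i;l,j))$ on $\bbF$, write
$\ol{p}(k,i;l,j)=\sum_{h\ge l}p(k,i;h,j)$.

\begin{defn}[Definition 2.5 in \cite{Li00}]\label{defn-BM}
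The matrix $\vc{P}$ is block-monotone, written $\vc{P}\in\sfBM_d$, if
$\ol{p}(k,i;l,j)$ is nondecreasing in $k$ for all $l\in\bbZ_+$ and
$i,j\in\bbD$.
\end{defn}

As in \cite{Masu15}, $\vc{P}$ is always irreducible and positive
recurrent, and may be periodic. Its stationary distribution is
$\vc{\pi}$. For $n\in\bbN$, the {\it last-column-block-augmented
truncation} $\vc{P}_n$ is the stochastic matrix on $\bbF$ with elements
\begin{equation}
p_n(k,i;l,j)=
\begin{cases}
p(k,i;l,j), & l<n,\\
\ol{p}(k,i;n,j), & l=n,\\
0, & l>n.
\end{cases}
\label{defn-Pn}
\end{equation}
Let $\vc{\pi}_n$ be any stationary distribution of $\vc{P}_n$. (In
\cite{Masu15} these are written ${}_{(n)}\vc{P}_n$ and
${}_{(n)}\vc{\pi}_n$.) Theorem~3.1 in \cite{Masu15} states that if
$\vc{P}\in\sfBM_d$ satisfies the geometric drift condition with
parameters $(\gamma,b,\vc{v})$ (Assumption~\ref{assumpt-geo} below),
then for all $m,n\in\bbN$,
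\begin{align}
\|\vc{\pi}_n-\vc{\pi}\|
&\le 4\gamma^m\frac{b}{1-\gamma}+2m\sum_{i\in\bbD}\pi_n(n,i),
\label{old-1}\\
\|\vc{\pi}_n-\vc{\pi}\|
&\le \frac{b}{1-\gamma}
\left(4\gamma^m+2m\sum_{i\in\bbD}\frac{1}{v(n,i)}\right),
\label{old-2}
\end{align}
where $\|\vc{y}\|=\sum_{(k,i)\in\bbF}|y(k,i)|$.

The proof in \cite{Masu15}, whose plan is retained in \cite{Masu16},
passes from $\vc{\pi}$ to $\vc{\pi}_n$ through the $m$-step
distributions of the two chains. It thus needs a convergence rate for
each chain and a comparison of their transient behavior. The rates
come from three pathwise ordered copies of the chain and a
supermartingale, in the manner of Lund, Meyn and
Tweedie~\cite{Lund96}.

In this paper, we dispense with all three estimates. The error
$\|\vc{\pi}_n-\vc{\pi}\|$ is twice the mass of the positive part of
$\vc{\pi}-\vc{\pi}_n$. Since truncation can only increase the
stationary probabilities on level zero, this positive part lives on the
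remaining levels, and there the drift condition is a pure contraction.
We have not found this observation in the literature on these bounds.
The three auxiliary facts that we use (Propositions~\ref{prop-residual}
and \ref{prop-compare} and Lemma~\ref{lem-moment}) are standard, and we
prove each in a few lines. The only result quoted in proving the main
theorem is the ergodic theorem for countable Markov chains.

Three sections follow. Section~\ref{sec-prelim} collects the facts on
block-wise dominance, Section~\ref{sec-main} proves a sharper form of
(\ref{old-1}) and (\ref{old-2}), and Section~\ref{sec-ext} extends it to
chains dominated by a block-monotone one.

\section{Preliminaries}\label{sec-prelim}

\subsection{Definitions and notations}

Measures on $\bbF$ are row vectors, functions are column vectors, and
$\vc{e}$ is the column vector of ones. Inequalities and the positive
part $\vc{y}^+$ are understood element-wise. Every series below has
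nonnegative terms or converges absolutely, so that matrix products are
associative.

\begin{defn}
A real column vector $\vc{f}$ is block-increasing, written
$\vc{f}\in\sfBI_d$, if $f(k,i)$ is nondecreasing in $k$ for each
$i\in\bbD$. For nonnegative row vectors $\vc{\mu}$ and $\vc{\eta}$ of
finite mass, $\vc{\mu}\prec_d\vc{\eta}$ means that
$\vc{\mu}\vc{f}\le\vc{\eta}\vc{f}$ for all bounded $\vc{f}\in\sfBI_d$.
\end{defn}

The vectors $\pm\vc{e}$ are block-increasing, and so is the negative of
the indicator of a state $(0,i)$. Hence
\begin{equation}
\vc{\mu}\prec_d\vc{\eta}
\quad\Longrightarrow\quad
\vc{\mu}\vc{e}=\vc{\eta}\vc{e}
~\mbox{ and }~
\mu(0,i)\ge\eta(0,i)~\mbox{ for all }i\in\bbD.
\label{level-zero}
\end{equation}

The ergodic theorem (Theorem~1.10.2 in \cite{Norr97}, after taking
expectations) states that, for any probability vector $\vc{\mu}$ and any
bounded $\vc{f}$,
\begin{equation}
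\lim_{N\to\infty}\frac{1}{N}\sum_{t=0}^{N-1}\vc{\mu}\vc{P}^t\vc{f}
=\vc{\pi}\vc{f}.
\label{ergodic}
\end{equation}

\subsection{Basic results on block-wise dominance}

The two propositions below together give $\vc{\pi}_n\prec_d\vc{\pi}$ for
$\vc{P}\in\sfBM_d$. This relation is known; see \cite{Gibs87} for $d=1$
and \cite{Li00,Masu15} for general $d$.

\begin{prop}\label{prop-residual}
We have $\vc{\pi}_n\prec_d\vc{\pi}_n\vc{P}$ and
$(\vc{\pi}_n\vc{P}-\vc{\pi}_n)^+\vc{e}\le\sum_{i\in\bbD}\pi_n(n,i)$.
\end{prop}

\begin{proof}
By (\ref{defn-Pn}), the equation $\vc{\pi}_n=\vc{\pi}_n\vc{P}_n$ says
that $\vc{\pi}_n$ vanishes above level $n$, agrees with
$\vc{\pi}_n\vc{P}$ below level $n$, and satisfies
$\pi_n(n,j)=\sum_{l\ge n}(\vc{\pi}_n\vc{P})(l,j)$. Thus
$\vc{\pi}_n\vc{P}$ arises from $\vc{\pi}_n$ by moving part of the mass of
each state $(n,j)$ to states $(l,j)$ with $l>n$. Both statements follow.
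\end{proof}

\begin{prop}\label{prop-compare}
Suppose that $\vc{P}\in\sfBM_d$.
\begin{enumerate}
\item[(a)] If $\vc{f}$ is bounded and block-increasing, then so is
$\vc{P}\vc{f}$.
\item[(b)] If a probability vector $\vc{\mu}$ satisfies
$\vc{\mu}\prec_d\vc{\mu}\vc{P}$, then $\vc{\mu}\prec_d\vc{\pi}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\vc{f}\in\sfBI_d$ be bounded. Summation by parts gives
\begin{equation}
(\vc{P}\vc{f})(k,i)=\sum_{j\in\bbD}\Big[\ol{p}(k,i;0,j)f(0,j)
+\sum_{l\ge1}\ol{p}(k,i;l,j)\{f(l,j)-f(l-1,j)\}\Big].
\label{by-parts}
\end{equation}
The numbers $\ol{p}(k,i;0,j)$ are nondecreasing in $k$ and sum to one
over $j$, so they are constant in $k$. The other terms are nondecreasing
in $k$, which proves (a). Applying $\vc{\mu}\prec_d\vc{\mu}\vc{P}$ to
$\vc{f},\vc{P}\vc{f},\dots$, we obtain
$\vc{\mu}\vc{f}\le\vc{\mu}\vc{P}\vc{f}\le\vc{\mu}\vc{P}^2\vc{f}\le\cdots$,
and (\ref{ergodic}) yields $\vc{\mu}\vc{f}\le\vc{\pi}\vc{f}$.
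\end{proof}

\section{Main result}\label{sec-main}

We work under the drift condition of \cite{Masu15}, in which $\vc{1}_0$
is the indicator of level zero.

\begin{assumpt}\label{assumpt-geo}
There are $\gamma\in(0,1)$, $b\in(0,\infty)$ and $\vc{v}\in\sfBI_d$ with
$\vc{v}\ge\vc{e}$ such that
\begin{equation}
\vc{P}\vc{v}\le\gamma\vc{v}+b\vc{1}_0.
\label{drift}
\end{equation}
\end{assumpt}

This condition gives the usual moment bound (cf.\ Theorem~14.3.7 in
\cite{Meyn09}).

\begin{lem}\label{lem-moment}
Under Assumption~\ref{assumpt-geo}, $\vc{\pi}\vc{v}\le b/(1-\gamma)$.
\end{lem}

\begin{proof}
By induction, $\vc{P}^t\vc{v}\le\gamma^t\vc{v}+b(1-\gamma)^{-1}\vc{e}$.
Hence (\ref{ergodic}), with $\vc{\mu}$ a point mass and
$\vc{f}=\min(\vc{v},c\vc{e})$, gives
$\vc{\pi}\min(\vc{v},c\vc{e})\le b/(1-\gamma)$ for every $c>0$. Let
$c\to\infty$.
\end{proof}

\begin{thm}\label{thm-main}
If $\vc{P}\in\sfBM_d$ satisfies Assumption~\ref{assumpt-geo}, then for
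all $m,n\in\bbN$,
\begin{align}
\|\vc{\pi}_n-\vc{\pi}\|
&\le 2\gamma^m\frac{b}{1-\gamma}+2m\sum_{i\in\bbD}\pi_n(n,i)
\label{new-1}\\
&\le \frac{b}{1-\gamma}
\left(2\gamma^m+\frac{2m}{\min_{i\in\bbD}v(n,i)}\right).
\label{new-2}
\end{align}
\end{thm}

\begin{rem}
These bounds imply (\ref{old-1}) and (\ref{old-2}): the coefficient of
$\gamma^m$ is halved, and $\sum_i 1/v(n,i)$ is replaced by its largest
term. Theorem~\ref{thm-main} therefore contains Theorem~3.1 in
\cite{Masu15} and, for $d=1$, Theorem~4.2 in \cite{Twee98}.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Put
\[
\vc{x}=(\vc{\pi}-\vc{\pi}_n)^+,\qquad
\vc{r}=(\vc{\pi}_n\vc{P}-\vc{\pi}_n)^+,
\]
so that $\|\vc{\pi}_n-\vc{\pi}\|=2\vc{x}\vc{e}$. Let $\vc{K}$ be $\vc{P}$
with the rows of level zero replaced by zeros. Then
$\vc{K}\vc{e}\le\vc{e}$ and, by (\ref{drift}),
$\vc{K}\vc{v}\le\gamma\vc{v}$.

Propositions~\ref{prop-residual} and \ref{prop-compare}~(b) give
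$\vc{\pi}_n\prec_d\vc{\pi}$. By (\ref{level-zero}), $\vc{x}$ vanishes on
level zero, and so $\vc{x}\vc{P}=\vc{x}\vc{K}$. Therefore
\begin{equation}
\vc{\pi}-\vc{\pi}_n
=(\vc{\pi}-\vc{\pi}_n)\vc{P}+(\vc{\pi}_n\vc{P}-\vc{\pi}_n)
\le\vc{x}\vc{K}+\vc{r}.
\label{key}
\end{equation}
The right hand side is nonnegative, and thus
$\vc{x}\le\vc{x}\vc{K}+\vc{r}$. Iterating this $m$ times and using
$\vc{x}\le\vc{\pi}$ and $\vc{e}\le\vc{v}$, we obtain
\begin{equation}
\vc{x}\vc{e}
\le\vc{x}\vc{K}^m\vc{e}+\sum_{t=0}^{m-1}\vc{r}\vc{K}^t\vc{e}
\le\gamma^m\vc{\pi}\vc{v}+m\,\vc{r}\vc{e}.
\label{iterate}
\end{equation}
Lemma~\ref{lem-moment} and Proposition~\ref{prop-residual} bound the two
terms, which proves (\ref{new-1}).

Finally, we apply $\vc{\pi}_n\prec_d\vc{\pi}$ to the indicator of the
levels $k\ge n$. Since $\vc{v}\in\sfBI_d$,
\begin{equation}
\sum_{i\in\bbD}\pi_n(n,i)
\le\sum_{k\ge n}\sum_{i\in\bbD}\pi(k,i)
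\le\frac{\vc{\pi}\vc{v}}{\min_{i\in\bbD}v(n,i)},
\label{tail}
\end{equation}
and Lemma~\ref{lem-moment} gives (\ref{new-2}).
\end{proof}

\begin{rem}
The equality in (\ref{key}) is the customary starting point of
perturbation analysis, which goes back to Schweitzer~\cite{Schw68}. It
is usually solved for $\vc{\pi}-\vc{\pi}_n$ by means of the deviation
matrix or the Poisson equation, whose solution must then be estimated
(see, e.g., \cite{Daly22,Masu17b}). Taking the positive part first
replaces $\vc{P}$ by the taboo matrix $\vc{K}$, and the only estimate
needed for $\vc{K}$ is the drift condition itself.
\end{rem}

\section{Extension of main result}\label{sec-ext}

The proof of the main result is complete. This section shows that its
extension to dominated chains, Theorem~4.1 in \cite{Masu15}, does not
require pathwise ordering either. For a stochastic matrix
$\wt{\vc{P}}=(\wt{p}(k,i;l,j))$ on $\bbF$, we write
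$\vc{P}\prec_d\wt{\vc{P}}$ if
$\ol{p}(k,i;l,j)\le\sum_{h\ge l}\wt{p}(k,i;h,j)$ for all
$(k,i),(l,j)\in\bbF$.

When $\vc{P}$ is not block-monotone, we can no longer compare $\vc{\pi}$
and $\vc{\pi}_n$ on level zero. However, the dominating chain provides
a common lower bound there, which we cancel at every step. This is an
algebraic counterpart of the coupling at level zero in
\cite{Lund96,Masu15}.

\begin{thm}\label{thm-ext}
Let $\wt{\vc{P}}\in\sfBM_d$ be irreducible and satisfy
Assumption~\ref{assumpt-geo} in place of $\vc{P}$. If
$\vc{P}\prec_d\wt{\vc{P}}$, then (\ref{new-1}) and (\ref{new-2}) hold for
all $m,n\in\bbN$.
\end{thm}

\begin{rem}
Under these conditions, Theorem~4.1 in \cite{Masu15} gives
(\ref{old-2}). Theorem~4.2 and the results on GI/G/1-type chains in that
paper are obtained by constructing suitable $(\gamma,b,\vc{v})$, and
hence they remain valid with (\ref{new-2}) in place of (\ref{old-2}).
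\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm-ext}]
The vector $\wt{\vc{P}}\vc{v}$ is finite, and is at most
$\vc{v}-(1-\gamma)\vc{e}$ outside the finite set $\{0\}\times\bbD$. By
Foster's criterion (Chapter~5, Theorem~1.1 in \cite{Brem99}),
$\wt{\vc{P}}$ is positive recurrent. Let $\wt{\vc{\pi}}$ be its
stationary distribution. Lemma~\ref{lem-moment} gives
$\wt{\vc{\pi}}\vc{v}\le b/(1-\gamma)$.

In what follows, $\vc{f}\in\sfBI_d$ is bounded. Since both matrices are
stochastic, the inequalities defining $\vc{P}\prec_d\wt{\vc{P}}$ are
equalities for $l=0$. Thus (\ref{by-parts}), which holds for any
stochastic matrix, gives $\vc{P}\vc{f}\le\wt{\vc{P}}\vc{f}$. For
$\vc{\mu}=\vc{\pi}$, and by Proposition~\ref{prop-residual} also for
$\vc{\mu}=\vc{\pi}_n$, we then have
$\vc{\mu}\vc{f}\le\vc{\mu}\vc{P}\vc{f}\le\vc{\mu}\wt{\vc{P}}\vc{f}$.
Proposition~\ref{prop-compare}~(b), applied to $\wt{\vc{P}}$, shows that
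$\vc{\pi}\prec_d\wt{\vc{\pi}}$ and $\vc{\pi}_n\prec_d\wt{\vc{\pi}}$.

Let $\wt{\vc{K}}$ be $\wt{\vc{P}}$ with the rows of level zero replaced
by zeros, and put $\vc{\sigma}_t=\wt{\vc{\pi}}\wt{\vc{K}}{}^t$. We
construct nonnegative row vectors $\vc{\alpha}_t$ and $\vc{\beta}_t$
($t\in\bbZ_+$) such that
\begin{equation}
\vc{\alpha}_t-\vc{\beta}_t=(\vc{\pi}-\vc{\pi}_n)\vc{P}^t,\qquad
\vc{\alpha}_t\prec_d\vc{\sigma}_t,\qquad
\vc{\beta}_t\prec_d\vc{\sigma}_t.
\label{induction}
\end{equation}
Start with $\vc{\alpha}_0=\vc{\pi}$ and $\vc{\beta}_0=\vc{\pi}_n$. Given
(\ref{induction}), let $\vc{z}$ equal $\vc{\sigma}_t$ on level zero and
vanish elsewhere. By (\ref{level-zero}), $\vc{\alpha}_t-\vc{z}$ and
$\vc{\beta}_t-\vc{z}$ are nonnegative. The vectors
$\vc{\alpha}_{t+1}=(\vc{\alpha}_t-\vc{z})\vc{P}$ and
$\vc{\beta}_{t+1}=(\vc{\beta}_t-\vc{z})\vc{P}$ are therefore nonnegative
and have the required difference. By
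Proposition~\ref{prop-compare}~(a),
\[
\vc{\alpha}_{t+1}\vc{f}
\le(\vc{\alpha}_t-\vc{z})\wt{\vc{P}}\vc{f}
\le(\vc{\sigma}_t-\vc{z})\wt{\vc{P}}\vc{f}
=\vc{\sigma}_{t+1}\vc{f},
\]
and likewise for $\vc{\beta}_{t+1}$. This completes the construction.

From (\ref{induction}), (\ref{level-zero}) and
$\wt{\vc{K}}\vc{v}\le\gamma\vc{v}$, we obtain
\[
\|(\vc{\pi}-\vc{\pi}_n)\vc{P}^m\|
\le\vc{\alpha}_m\vc{e}+\vc{\beta}_m\vc{e}
=2\vc{\sigma}_m\vc{e}
\le2\gamma^m\wt{\vc{\pi}}\vc{v}
\le2\gamma^m\frac{b}{1-\gamma}.
\]
Further,
\[
\vc{\pi}-\vc{\pi}_n=(\vc{\pi}-\vc{\pi}_n)\vc{P}^m
+\sum_{t=0}^{m-1}(\vc{\pi}_n\vc{P}-\vc{\pi}_n)\vc{P}^t,
\]
where, by Proposition~\ref{prop-residual}, each term of the sum has norm
at most $\|\vc{\pi}_n\vc{P}-\vc{\pi}_n\|\le2\sum_{i\in\bbD}\pi_n(n,i)$.
This proves (\ref{new-1}). Since $\vc{\pi}_n\prec_d\wt{\vc{\pi}}$,
(\ref{tail}) holds with $\wt{\vc{\pi}}$ in place of $\vc{\pi}$, and
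(\ref{new-2}) follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Brem99}
Br\'emaud, P. (1999). {\it Markov Chains: Gibbs Fields, Monte Carlo
Simulation, and Queues}. Springer, New York.

\bibitem{Daly22}
Daly, F. (2022). On Stein's method for stochastically monotone
single-birth chains. arXiv:2207.00376.

\bibitem{Gibs87}
Gibson, D. and Seneta, E. (1987). Monotone infinite stochastic matrices
and their augmented truncations. {\it Stoch.\ Proc.\ Appl.} {\bf 24},
287--292.

\bibitem{Glyn25}
Glynn, P.~W. and Zheng, Z. (2025). A regeneration-based a posteriori
error bound for a Markov chain stationary distribution truncation
algorithm. arXiv:2505.03157.

\bibitem{Herv14}
Herv\'e, L. and Ledoux, J. (2014). Approximating Markov chains and
$V$-geometric ergodicity via weak perturbation theory. {\it Stoch.\
Proc.\ Appl.} {\bf 124}, 613--638.

\bibitem{Li00}
Li, H. and Zhao, Y.~Q. (2000). Stochastic block-monotonicity in the
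approximation of the stationary distribution of infinite Markov chains.
{\it Stochastic Models} {\bf 16}, 313--333.

\bibitem{Liu10}
Liu, Y. (2010). Augmented truncation approximations of discrete-time
Markov chains. {\it Oper.\ Res.\ Lett.} {\bf 38}, 218--222.

\bibitem{LiuLi18}
Liu, Y. and Li, W. (2018). Error bounds for augmented truncation
approximations of Markov chains via the perturbation method. {\it Adv.\
Appl.\ Prob.} {\bf 50}, 645--669.

\bibitem{Lund96}
Lund, R.~B., Meyn, S.~P. and Tweedie, R.~L. (1996). Computable
exponential convergence rates for stochastically ordered Markov
processes. {\it Ann.\ Appl.\ Prob.} {\bf 6}, 218--237.

\bibitem{Masu15}
Masuyama, H. (2015). Error bounds for augmented truncations of
discrete-time block-monotone Markov chains under geometric drift
conditions. {\it Adv.\ Appl.\ Prob.} {\bf 47}, 83--105. arXiv:1405.4075.

\bibitem{Masu16}
Masuyama, H. (2016). Error bounds for augmented truncations of
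discrete-time block-monotone Markov chains under subgeometric drift
conditions. {\it SIAM J.\ Matrix Anal.\ Appl.} {\bf 37}, 877--910.

\bibitem{Masu17a}
Masuyama, H. (2017). Continuous-time block-monotone Markov chains and
their block-augmented truncations. {\it Linear Algebra Appl.} {\bf 514},
105--150.

\bibitem{Masu17b}
Masuyama, H. (2017). Error bounds for last-column-block-augmented
truncations of block-structured Markov chains. {\it J.\ Oper.\ Res.\
Soc.\ Japan} {\bf 60}, 271--320.

\bibitem{Meyn09}
Meyn, S.~P. and Tweedie, R.~L. (2009). {\it Markov Chains and Stochastic
Stability}, 2nd edn. Cambridge University Press.

\bibitem{Norr97}
Norris, J.~R. (1997). {\it Markov Chains}. Cambridge University Press.

\bibitem{Schw68}
Schweitzer, P.~J. (1968). Perturbation theory and finite Markov chains.
{\it J.\ Appl.\ Prob.} {\bf 5}, 401--413.

\bibitem{Twee98}
Tweedie, R.~L. (1998). Truncation approximations of invariant measures
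for Markov chains. {\it J.\ Appl.\ Prob.} {\bf 35}, 517--536.

\end{thebibliography}

\end{document}
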